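\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\newtheorem*{compar}{Comparison Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{exmp}[lem]{Example}
\newtheorem{rema}[lem]{Remark}
\newtheorem*{quest}{Question}
\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\calc}{\mathcal C}
\newcommand{\calf}{\mathcal F}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Jst}{J_{\mathrm{st}}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[2]{\smallskip\noindent\textsl{Step #1.} \textit{#2}}

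\title[The sharp modulus of continuity for $J$-complex curves]{Local Properties of $J$-complex Curves:\\ the Sharp Modulus of Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all moduli of continuity $\omega$ such that the Comparison Theorem for $J$-holomorphic maps, proved by Ivashkovich and Shevchishin for Lipschitz $J$, holds for every $J$ of class $\calc^\omega$. The answer depends on the dimension. For $\omega(t)=t\ln^a\frac1t$ the theorem holds exactly when $a\le1$ in complex dimension two, and exactly when $a\le\frac12$ in higher dimensions. In the whole admissible range we deduce a polynomial normal form for singularities and the existence of primitive parameterizations, and in dimension two the positivity of intersections and the Genus Formula. We also prove that zeroes of non-constant $J$-holomorphic maps are isolated for every H\"older-continuous $J$. This answers questions of Ivashkovich--Shevchishin and of Rosay.
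\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a manifold of real dimension $2n\ge4$ with a continuous almost complex structure $J$. A $\calc^1$-map $u$ from a Riemann surface to $X$ is $J$-holomorphic if
\begin{equation}\label{CR}
\partial_xu+J(u)\,\partial_yu=0
\end{equation}
in every holomorphic coordinate $z=x+iy$. Ivashkovich and Shevchishin \cite{IS} showed that for Lipschitz $J$ such maps behave locally like holomorphic ones. Their main result, the Comparison Theorem, describes the difference of two tangent curves. Our purpose is to find exactly how much continuity of $J$ this theorem requires.

\subsection{Admissible moduli}
A \emph{modulus} is a continuous, concave, non-decreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(t)>0$ for $t>0$. We write $J\in\calc^\omega$ if locally $|J(p)-J(q)|\le C\omega(|p-q|)$. Put
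\[
g(s):=e^s\omega(e^{-s}),
\]
so that $\omega(t)=t\,g(\ln\frac1t)$. Consider the following conditions.
\begin{itemize}
\item[(H)] $\omega(t)=O(t^\alpha)$ as $t\to0$, for every $\alpha<1$.
\item[(O)] $\int_0^1dt/\omega(t)=\infty$ (the Osgood condition).
\item[(K)] Every solution of the equation $y''=e^{-2t}g(y)^2$ exists for all later times $t$, and $y'$ stays bounded as $t\to+\infty$.
\end{itemize}

\begin{defi}
A modulus is \emph{admissible in dimension $2$} if it satisfies (H) and (O). It is \emph{admissible in dimension $n\ge3$} if it satisfies (K).
\end{defi}

Condition (K) implies (H) and the Keller--Osserman type condition
\begin{equation}\tag{K$'$}
\int_0^{1/2}\frac{dt}{\omega(t)\sqrt{\ln(1/t)}}=\infty .
\end{equation}
Call $\omega$ \emph{regular} if $\omega(t^2)\le Ct\,\omega(t)$ for $t\le1$. For regular moduli (K) and (K$'$) are equivalent, see Proposition \ref{moduli}. In particular, a modulus equal to $t\ln^a\frac1t$ near zero is admissible in dimension $2$ if and only if $a\le1$, and in dimension $n\ge3$ if and only if $a\le\frac12$. We call $J$ \emph{admissible} if $J\in\calc^\omega$ for some $\omega$ admissible in dimension $n$.

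\subsection{Primitive parameterizations}
A $J$-holomorphic map is \emph{primitive} if two disjoint non-empty open sets never have the same image.

\begin{thmA}
Let $J$ be admissible and let $u:S\to X$ be a non-constant $J$-holomorphic map of a connected Riemann surface. Then $u=\tilde u\circ\pi$, where $\pi:S\to\tilde S$ is a holomorphic map onto a connected Riemann surface and $\tilde u:\tilde S\to X$ is $J$-holomorphic and primitive.
\end{thmA}

\subsection{Positivity of intersections}
We write $\Delta_r=\{|z|<r\}$ and $\Delta=\Delta_1$. In local statements $J$ is defined near $0\in\cc^n$ and $J(0)=\Jst$. We shall see that for admissible $J$ every non-constant $J$-holomorphic germ $u:(\cc,0)\to(\cc^n,0)$ has the form
\begin{equation}\label{lead}
u(z)=v_0z^\mu+O(|z|^{\mu+\alpha}),\qquad v_0\ne0 .
\end{equation}
Here and below $\alpha\in(0,1)$ is arbitrary. The integer $\mu\ge1$ is the \emph{multiplicity} and $v_0$ is the \emph{tangent vector}. Two maps $u_1,u_2$ are \emph{distinct} if $u_1(U_1)\ne u_2(U_2)$ for all non-empty open sets $U_1,U_2$.

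\begin{thmB}
Let $n=2$ and let $J$ be admissible, for example Log-Lipschitz. Let $u_1,u_2:\Delta\to X$ be distinct non-constant $J$-holomorphic maps. Then for each $r<1$ the equation $u_1(z_1)=u_2(z_2)$ has finitely many solutions in $\Delta_r^2$. The intersection index at each solution is at least the product $\mu_1\mu_2$ of the multiplicities, with equality if and only if the tangent lines are different. In particular, the index is $1$ exactly at transverse intersections.
\end{thmB}

\subsection{Comparison Theorem}
The next statement and its converse, Theorem C, form the main result of the paper. By $L^{1,p}$ we denote the Sobolev space.

\begin{compar}
Let $\omega$ be admissible in dimension $n$ and let $J\in\calc^\omega$. Let $u_1,u_2$ be $J$-holomorphic germs of the form \eqref{lead} with the same $\mu$ and $v_0$.

\smallskip\noindent{\bf(a)} There is a holomorphic germ $\psi(z)=z+O(z^2)$ such that near zero either
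\begin{itemize}
\item[(i)] $u_2=u_1\circ\psi$, or
\item[(ii)] $u_2(z)=u_1(\psi(z))+z^\nu w(z)$, where $\nu>\mu$ is an integer, $w\in L^{1,p}$ for all $p<\infty$, and $w(0)$ is non-zero and orthogonal to $v_0$.
\end{itemize}
If $\omega$ is regular, then in case {\rm(ii)} one also has
\begin{equation}\label{logest}
|w(z)-w(0)|\le C\,\omega(|z|)\ln\frac1{|z|}.
\end{equation}
{\bf(b)} Let $d>1$ divide $\mu$, let $\eta=e^{2\pi i/d}$, and apply {\bf(a)} to $u_2(z)=u_1(\eta z)$. There is a holomorphic germ $\phi(z)=z+O(z^2)$ such that $u_1(\phi(\eta z))\equiv u_1(\phi(z))$ in case {\rm(i)}, and
\[
u_1(\phi(\eta z))=u_1(\phi(z))+w(0)z^\nu+O(|z|^{\nu+\alpha})
\]
in case {\rm(ii)}. In the latter case $d$ does not divide $\nu$.
\end{compar}

For $\omega(t)=t$ this gives the theorem of \cite{IS}, including its logarithmic estimate.

\subsection{Optimality of the hypothesis}

\begin{thmC}
Let $n\ge2$ and let $\omega$ be any modulus which is not admissible in dimension $n$. Then there are $J\in\calc^\omega$ near $0\in\cc^n$ and two embedded $J$-holomorphic discs of the form $e_1z+O(|z|^{1+\alpha})$ for which neither {\rm(i)} nor {\rm(ii)} holds with any $\psi$. Moreover:
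\begin{itemize}
\item If {\rm(O)} fails, then for some $J\in\calc^\omega$ in $\cc^2$ two embedded $J$-holomorphic discs have an isolated intersection of index $-1$.
\item If {\rm(K$'$)} fails, then for some $J\in\calc^\omega$ in $\cc^3$ two different smooth $J$-holomorphic graphs over a disc coincide over a smaller disc.
\end{itemize}
\end{thmC}

Thus Log-Lipschitz structures have the usual local theory in $\cc^2$, while in $\cc^3$ they may violate even unique continuation.

\subsection{Normal form and Genus Formula}

\begin{thmD}
{\rm(i)} Let $J$ be admissible and let $u_1,\dots,u_l:(\cc,0)\to(\cc^n,0)$ be non-constant $J$-holomorphic germs. There are germs of $\calc^1$-diffeomorphisms $H$ of $(\cc^n,0)$ and $\xi_i$ of $(\cc,0)$, with $dH(0)=\id$ and $d\xi_i(0)$ complex linear, such that all $H\circ u_i\circ\xi_i^{-1}$ are holomorphic polynomial maps.

{\rm(ii)} Let $n=2$ and let $J$ be admissible. Let $M$ be the union of the images of $l$ distinct primitive $J$-holomorphic maps of closed connected Riemann surfaces of genera $g_1,\dots,g_l$. Then
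\[
\sum_{j=1}^lg_j=\frac{[M]^2-c_1(X,J)[M]}2+l-\delta(M),
\]
where $\delta(M)$ is the sum, over the singular points of $M$, of the $\delta$-invariants of the holomorphic models given by {\rm(i)}.
\end{thmD}

\subsection{Zeroes in H\"older structures}
Comparing a curve with a constant map takes much less regularity. We write $\partial=\partial/\partial z$ and $\dbar=\partial/\partial\bar z$. A map is \emph{flat} if it is $O(|z|^N)$ at zero for every $N$.

\begin{thmE}
Let $u:(\cc,0)\to(\cc^n,0)$ be a non-zero $\calc^1$-germ such that
\begin{equation}\label{logbel}
|\dbar u|\le\frac1{32}\Big(\ln\frac1{|u|}\Big)^{-1/2}|\partial u| .
\end{equation}
Then $u$ is not flat, and $0$ is an isolated zero of $u$. In particular, if $J$ is H\"older-continuous with any positive exponent, then every non-constant $J$-holomorphic map of a connected Riemann surface takes each of its values on a discrete set and with finite order.
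\end{thmE}

This is optimal up to the value of the constant $\frac1{32}$, see Remark \ref{rosay}.

\subsection{Notes}
\textsl{1.} Theorems A, B and D are due to Micallef and White \cite{MW} for $J\in\calc^2$. Sikorav \cite{Sk} proved positivity of intersections and part (a) of the Comparison Theorem for $J\in\calc^{1,Lip}$. The Lipschitz case of Theorems A and B, of the Comparison Theorem and of the Genus Formula is in \cite{IS}, and we know of no earlier extension beyond it. The normal form is not contained in \cite{IS}. Example 9.1 there shows that unique continuation fails for $\omega=t\ln^{a}\frac1t$ with $a>1$.

\smallskip\noindent\textsl{2.} Rosay \cite{Ro} proved that for $J\in\calc^{1/2}$ a $J$-holomorphic disc which is constant on an open set is constant. He asked whether the exponent $\frac12$ can be lowered, and whether the open set can be replaced by a zero of infinite order or by a non-isolated zero. Theorem E answers these questions, and the last question of \cite[\S9]{IS}, affirmatively.

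\smallskip\noindent\textsl{3.} As in \cite{IS}, we derive a $\dbar$-inequality for the normal component $W$ of the difference of two curves and then correct the parameterization term by term. The proof in \cite{IS} differentiates $J$ along a curve and arrives at $|\dbar W|\le h|W|$ with $h\in L^p$. Here $J$ cannot be differentiated, and we arrive at $|\dbar W|\le C\omega(|W|)$ instead. Results for integrable potentials, such as \cite{PZ,KO}, do not apply, since no integrability of $\omega(|W|)/|W|$ is known in advance. The map $W$ takes values in $\cc^{n-1}$, and the two thresholds correspond to scalar and vector-valued $W$.

\smallskip\noindent\textsl{4.} The frequency function of Section 2 comes from the convexity method of Agmon and Nirenberg \cite{AN}. In Lemma \ref{scalar} we first disconnect the zero set and then use a degree. This scheme is familiar from Reshetnyak's theorem, cf.\ \cite{KO}. Example \ref{ex3} adapts the exchange of modes between two components used in \cite[\S3]{Ro}. For second order elliptic equations the role of the Osgood condition in unique continuation was shown by Mandache \cite{Ma} and Jeznach \cite{Je}.

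\section{Zeroes of a $J$-Holomorphic Map}

\subsection{Properties of the moduli}
By concavity, $\omega(Ct)\le C\omega(t)$ for $C\ge1$. The function $g$ is positive and locally Lipschitz, and $0\le g'\le g$. In terms of $g$:
\begin{itemize}
\item (H) means $g(s)=e^{o(s)}$ as $s\to\infty$;
\item (O) means $\int^\infty ds/g(s)=\infty$;
\item (K$'$) means $\int^\infty ds/(\sqrt s\,g(s))=\infty$;
\item regularity means $g(2s)\le Cg(s)$ for $s\ge0$.
\end{itemize}
All our conditions are unchanged when $\omega$ is multiplied by a constant. For (K) this follows by a translation in $t$.

If (K) fails, then some solution on a maximal interval $[t_0,T)$, $T\le\infty$, has $y'\to+\infty$ as $t\to T$. For such a solution also $y\to+\infty$, since otherwise $y''$ would be integrable.

\begin{prop}\label{moduli}
Condition {\rm(K)} implies {\rm(H)} and {\rm(K$'$)}. If {\rm(K$'$)} fails, some solution blows up in finite time. For regular $\omega$, condition {\rm(K$'$)} implies {\rm(K)}.
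\end{prop}

\begin{proof}
Let $y$ be the solution with $y(0)=0$ and $y'(0)=k>0$, so that $y\ge kt$ for $t\ge0$. If (H) fails, we can choose $k$ and $t_j\to\infty$ with $g(kt_j)\ge e^{t_j}$. If $y$ is global, then $y''\ge e^{-2}$ on every $[t_j,t_j+1]$. Hence (K) fails.

For $0\le t\le1$ we have
\[
y'^2\ge k^2+2e^{-2}\int_0^yg^2\,ds\ge k^2+e^{-2}y\,g(y/2)^2 .
\]
If (K$'$) fails, then $\int_0^\infty(k^2+e^{-2}s\,g(s/2)^2)^{-1/2}ds<1$ for large $k$. So $y$ blows up before time $1$.

Finally, let $\omega$ be regular and satisfy (K$'$). Suppose that a solution on $[t_0,T)$ has $y,y'\to\infty$. We may assume $y\ge1$ and $y'>0$ throughout.

\smallskip\noindent\textsl{Case 1.} \textit{Either $T<\infty$, or $y'\ge2\eps y$ for all large $t$ and some $\eps\in(0,1)$.} If $T<\infty$, put $\eps=1$. Otherwise $e^{-\eps t}y'\le2(e^{-\eps t}y)'$ for large $t$. In both situations
\[
y'(t)^2\le y'(t_0)^2+2g(y(t))^2\int_{t_0}^te^{-2\tau}y'(\tau)\,d\tau\le Ce^{-\eps t}\,y(t)\,g(y(t))^2 .
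\]
Thus $y'/(\sqrt y\,g(y))$ is integrable, which contradicts (K$'$).

\smallskip\noindent\textsl{Case 2.} \textit{$T=\infty$ and $\liminf y'/y=0$.} Given $\eps<\frac12$, take $t_1\ge t_0+1$ with $y'(t_1)\le\eps S$, where $S=y(t_1)$. Then $y\ge S/2$ on $[t_1-1,t_1]$. Integrating the equation over this interval gives $e^{-2t_1}g(S/2)^2\le\eps S$. By regularity, $g(Sx)\le Cx^Ng(S/2)$ for $x\ge1$, with $C,N$ depending only on $\omega$. Hence $x(\tau)=y(t_1+\tau)/S$ satisfies
\[
x(0)=1,\qquad x'(0)\le\eps,\qquad x''\le C\eps e^{-2\tau}x^{2N}.
\]
As long as $x'\le1$, we get $x'\le\eps+C\eps\int_0^\infty e^{-2\tau}(1+\tau)^{2N}d\tau$, which is less than $1$ for small $\eps$. So $y'$ is bounded, a contradiction.
\end{proof}

\subsection{Interior estimates}
Near the origin, equation \eqref{CR} can be written as
\begin{equation}\label{Q}
\dbar u=Q(u)\,\partial u,\qquad Q=-(\id-J\Jst)^{-1}(\id+J\Jst).
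\end{equation}
The real-linear operator $Q$ has the same modulus of continuity as $J$, and $Q(0)=0$. We use the Calder\'on--Zygmund and Schauder estimates in the following form, see \cite[Ch.~6]{Mo}. Let $\Omega'\Subset\Omega\subset\cc$ and let $f\in\calc^1(\Omega,\cc^n)$.
\begin{itemize}
\item[(E1)] Let $1<p<\infty$. If $|\dbar f|\le\eps|\partial f|+|h|$ with $\eps\le\eps(p)$, then
\[
\|df\|_{L^p(\Omega')}\le C\big(\|f\|_{L^p(\Omega)}+\|h\|_{L^p(\Omega)}\big).
\]
\item[(E2)] If $\dbar f=q\,\partial f+h$ and $\|q\|_{\calc^\alpha(\Omega)}$ is small enough, then
\[
\|df\|_{\calc^\alpha(\Omega')}\le C\big(\|f\|_{L^\infty(\Omega)}+\|h\|_{\calc^\alpha(\Omega)}\big).
\]
\end{itemize}

\subsection{The frequency function}
Let $u$ be a $\cc^m$-valued $\calc^1$-map on a punctured disc. Put $z=e^{-t+i\theta}$ and regard $u$ as a function of $t$ with values in $L^2(S^1,d\theta/2\pi)$. The operator $D=-i\partial_\theta$ is self-adjoint with spectrum $\zz$, and
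\begin{equation}\label{cyl}
Du=z\,\partial u-\bar z\,\dbar u,\qquad u_t=-Du+f,\qquad f:=-2\bar z\,\dbar u .
\end{equation}
Where $\|u\|\ne0$, define
\[
\sigma=-\ln\|u\|,\qquad k=\frac{\langle Du,u\rangle}{\|u\|^2},\qquad Y=\frac{\|(D-k)u\|}{\|u\|},\qquad F=\frac{\|f\|}{\|u\|}.
\]
The identity $\frac d{dt}\langle Du,u\rangle=2\re\langle u_t,Du\rangle$ holds for smooth $u$, and by approximation for $u\in\calc^1$. Therefore $k'=2\re\langle u_t,(D-k)u\rangle/\|u\|^2$. Since $(D-k)u$ is orthogonal to $u$, we obtain
\begin{equation}\label{freq}
|\sigma'-k|\le F,\qquad k'\le-2Y^2+2YF .
\end{equation}
Also $Y\ge\operatorname{dist}(k,\zz)$.

\subsection{Proof of Theorem E}
Take a large $t_0$ with $\|u(t_0)\|\ne0$. Let $[t_0,T)$ be the maximal interval on which $\|u\|\ne0$. Then $\sigma$ is large on this interval, and $\sigma\to\infty$ as $t\to T$. By Stokes' formula and \eqref{logbel},
\[
\langle Du,u\rangle=\frac1\pi\int_{|z|<e^{-t}}\big(|\partial u|^2-|\dbar u|^2\big)>0,
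\]
so $k>0$.

\step1{One has $k\le C\sigma^{1/8}$.}
Let $M$ be the maximum of $|u|$ on the circle $|z|=e^{-t}$. For large $t$ we have $|u_\theta|\le1$, hence $\|u\|^2\ge M^3/8\pi$ and $\ln\frac1M\ge\sigma/2$. On this circle, therefore, $|\dbar u|\le\frac1{32}\sqrt{2/\sigma}\,|\partial u|$ and $|Du|\ge\frac34|z\,\partial u|$. It follows that
\[
F\le\eps(Y+k),\qquad\text{where }\ \eps:=\frac1{8\sqrt\sigma}\le\frac12 .
\]
Now \eqref{freq} gives
\begin{equation}\label{kprime}
k'\le-\tfrac12Y^2+2\eps^2k^2 .
\end{equation}
It also gives $k\le2\sigma'+Y\le2\sigma'+\frac k2+\frac{Y^2}{2k}$, that is, $k\le4\sigma'+Y^2/k$. Consequently
\[
(\ln k)'\le-\frac{Y^2}{2k}+2\eps^2\Big(4\sigma'+\frac{Y^2}k\Big)\le8\eps^2\sigma'=\frac18(\ln\sigma)' .
\]

\step2{The map $u$ is not flat.}
By Step 1, $\eps k\to0$ as $t\to T$. So \eqref{kprime} yields $k'\le-\frac12\operatorname{dist}(k,\zz)^2+o(1)$. From some time on, $k$ cannot cross any half-integer upwards, and hence it is bounded. In the same way it eventually cannot cross any given non-integer upwards. Hence it has a limit $k_\infty$. Next, $|\sigma'|\le C+\frac12Y^2\le C'-k'$, so that
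\begin{equation}\label{doubling}
|\sigma(t)-\sigma(t')|\le C(1+|t-t'|).
\end{equation}
Thus $T=\infty$ and $\sigma=O(t)$.

\step3{The zero is isolated.}
Suppose that $u(z_j)=0$ with $|z_j|=e^{-t_j}\to0$. Put $U_j(z)=e^{\sigma(t_j)}u(z_jz)$. By \eqref{doubling} these maps are bounded in $L^2_{loc}(\cc^*)$. They satisfy $|\dbar U_j|\le o(1)|\partial U_j|$ on compact sets. By (E1) with $p=2$, the Sobolev embedding and (E1) with $p=4$, they are bounded in $L^{1,4}_{loc}(\cc^*)$. A subsequence converges weakly in this space and locally uniformly to a holomorphic map $h=\sum a_mz^m$ on $\cc^*$. This map has norm $1$ on the unit circle, and $h(1)=0$.

Passing to the limit in $\langle DU_j,U_j\rangle=k(t_j+t)\|U_j\|^2$, we get $\sum(m-k_\infty)|a_m|^2e^{-2mt}\equiv0$. So $h$ is a non-zero monomial, which contradicts $h(1)=0$.

\smallskip
If $J$ is H\"older-continuous, then \eqref{Q} implies \eqref{logbel} in coordinates centered at any point of a $J$-holomorphic curve. So the set of non-isolated points of a fiber $u^{-1}(p)$ is both open and closed. This proves the last assertion. \qed

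\begin{rema}\label{rosay}
Rosay \cite[\S3.1]{Ro} constructs a smooth flat map into $\cc^2$ with $|\dbar u|\le\frac Cj|\partial u|$ and $|u|\ge2^{-j^2/2}$ for $2^{-j}\le|z|\le2^{1-j}$. It satisfies \eqref{logbel} with a larger constant in place of $\frac1{32}$.
\end{rema}

\subsection{Leading terms}

\begin{lem}\label{expand}
Let $J\in\calc^\omega$, where $\omega$ satisfies {\rm(H)}. Let $u,v$ be $J$-holomorphic germs with $u(0)=v(0)=0$ such that $u-v$ is not flat. Then $u-v=z^\nu w$ near zero, where $\nu\ge1$ is an integer, $w\in L^{1,p}$ for all $p<\infty$, and $w(0)\ne0$. If $\omega$ is regular, then $w$ satisfies \eqref{logest}.
\end{lem}

\begin{proof}
Put $f=u-v$. By \eqref{Q}, $\dbar f=Q(u)\partial f+(Q(u)-Q(v))\partial v$. Hence
\[
|\dbar f|\le C\omega(|z|)\,|\partial f|+C\omega(|f|).
\]
Fix $p>2$ and denote by $[\,\cdot\,]_r$ the $L^p$-mean over the annulus $r\le|z|\le2r$. Suppose that $f=O(|z|^\gamma)$ with $\gamma>0$. For small $r$, the rescaled estimate (E1) and (H) give $[df]_r\le C(r^{\gamma-1}+\omega(r^\gamma))\le Cr^{\gamma-1}$. Therefore
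\begin{equation}\label{mean}
[\dbar f]_r\le C\big(\omega(r)r^{\gamma-1}+\omega(r^\gamma)\big).
\end{equation}

Let $\nu\ge1$ be the largest integer such that $f=O(|z|^{\nu-\eps})$ for all $\eps>0$. Put $w=z^{-\nu}f$ and $G=z^{-\nu}\dbar f$. By \eqref{mean} and (H), $[G]_r=O(r^{-\eps})$ for all $\eps>0$. So $G\in L^p$ on a small disc, and its Cauchy transform $TG=\frac1{\pi z}*G$ belongs to $L^{1,p}$. The map $w-TG$ is holomorphic in the punctured disc and is $O(|z|^{-\eps})$, so its singularity is removable. Thus $w\in L^{1,p}$ for every $p$, and $w\in\calc^\alpha$ for every $\alpha<1$. The maximality of $\nu$ now gives $w(0)\ne0$.

If $\omega$ is regular, \eqref{mean} with $\gamma=\nu$ gives $[G]_r\le Cg(\ln\frac1r)$. We apply H\"older's inequality on dyadic annuli and use regularity once more:
\[
|TG(z)-TG(0)|\le C\sum_{j\ge0}\min(2^{-j},|z|)\,g(j\ln2)\le C|z|\,g\Big(\ln\frac1{|z|}\Big)\ln\frac1{|z|}.
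\]
This proves \eqref{logest}.
\end{proof}

\begin{lem}\label{diff}
Let $J\in\calc^\omega$, where $\omega$ satisfies {\rm(H)}. Every non-constant $J$-holomorphic germ $u$ with $u(0)=0$ has the form \eqref{lead}, and
\begin{equation}\label{du}
du=\mu v_0z^{\mu-1}dz+O(|z|^{\mu-1+\alpha}).
\end{equation}
In particular, critical points are isolated. If $z\to0$, $z'/z\to1$ and $z''/z\to1$, then
\begin{equation}\label{incr}
u(z'')-u(z')=(\mu v_0+o(1))\,z^{\mu-1}(z''-z').
\end{equation}
\end{lem}

\begin{proof}
Theorem E and Lemma \ref{expand} with $v=0$ give \eqref{lead}. On the annulus $\frac12<|z|<2$ put $R_r(z)=r^{-\mu}u(rz)-v_0z^\mu$ and $q_r(z)=Q(u(rz))$. Then
\[
\dbar R_r=q_r\,\partial R_r+q_r(\mu v_0z^{\mu-1}).
\]
Both $\|R_r\|_{L^\infty}$ and $\|q_r\|_{\calc^\alpha}$ are $O(r^\alpha)$, so (E2) gives \eqref{du}. Integration along a segment gives \eqref{incr}.
\end{proof}

\section{Local Structure of $J$-Holomorphic Maps}

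\subsection{Uniqueness for nonlinear $\dbar$-inequalities}
In this subsection $W$ is a continuous map of a disc into $\cc^m$ which is $\calc^1$ outside the origin and satisfies there
\begin{equation}\label{ineq}
|\dbar W|\le C\omega(|W|).
\end{equation}
Multiplying $\omega$ by a constant, we assume in the proofs that $C=1$.

\begin{lem}\label{vector}
If $\omega$ satisfies {\rm(K)} and $W$ is flat, then $W\equiv0$ near zero.
\end{lem}

\begin{proof}
Suppose that $\|W(t_0)\|\ne0$, and use the notation of \eqref{freq} for $W$. By concavity, $\omega(x)\le\omega(a)(1+x/a)$ for all $a>0$. Hence $\|\omega(|W|)\|\le2\omega(\|W\|)$ and $F\le4e^{-t}g(\sigma)$. By \eqref{freq}, $\sigma'\le k+F$ and $k'\le F^2$.

Let $(\Sigma,K)$ solve the system
\[
\Sigma'=K+V,\qquad K'=V^2,\qquad V:=4e^{-t}g(\Sigma),
\]
with $\Sigma(t_0)=\sigma(t_0)$ and $K(t_0)>\max(k(t_0),V(t_0))$. The right-hand sides are locally Lipschitz and non-decreasing in both unknowns. By the comparison principle, $\sigma\le\Sigma$ for $t\ge t_0$ as long as both are defined.

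Since $g'\le g$, we have $V'\le V(K+V)$. Thus $V'\le2K'$ wherever $V\ge K$. As $V(t_0)<K(t_0)$, it follows that $V\le2K$ for all $t\ge t_0$. So $\Sigma'\le3K$ and $(3K)'=48e^{-2t}g(\Sigma)^2$. By comparison again, $\Sigma\le y$ and $3K\le y'$ for a solution of $y''=48e^{-2t}g(y)^2$. By (K), this solution is global and is $O(t)$. Hence $\sigma$ stays finite and $\sigma\le Ct$ for large $t$, so $W$ is not flat.
\end{proof}

For scalar functions the winding number gives a better result.

\begin{lem}\label{scalar}
If $m=1$, $\omega$ satisfies {\rm(O)} and $W$ is flat, then $W\equiv0$ near zero.
\end{lem}

\begin{proof}
Choose $R$ with $|W|\le1$ on $\bar\Delta_R$. Put $s=-\ln|W|\in[0,\infty]$, so that $|\dbar W/W|\le g(s)$ where $W\neq0$. Let $Z$ be the zero set of $W$ in $\bar\Delta_R$, and let $Z_0$ be its connected component containing $0$.

\step1{If $Z_0\ne\{0\}$, then $W\equiv0$ near zero.}
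Let $Z_0$ contain a point of modulus $4r_0>0$. For $L>0$ let $r(L)$ be the largest $r\le r_0$ such that $s\ge L$ on $\bar\Delta_r$. Take $a\in\bar\Delta_{r(L)}$. Put $\delta=\min(r_0,cL/g(L))$, with $c$ to be chosen, and let
\[
B=\{|z-a|<2\delta\},\qquad\Omega=B\cap\{s<L\}.
\]
Let $\varphi$ be the Cauchy transform of the function equal to $\dbar W/W$ on $\Omega$ and to zero elsewhere. It is continuous, and $|\varphi|\le4\delta g(L)\le4cL$. The function $We^{-\varphi}$ is holomorphic and zero-free in $\Omega$. So $h=s+\re\varphi+4cL$ is harmonic and non-negative in $\Omega$. It is continuous on $\bar\Omega$, and $h\ge L$ on $\partial\Omega\cap B$.

The connected set $Z_0\cup\bar\Delta_{r(L)}$ is disjoint from $\Omega$ and meets every circle $|z-a|=\rho$ with $\rho<2\delta$. By Beurling's projection theorem \cite[Ch.~3]{Ah}, the harmonic measure of $\partial\Omega\cap B$ at any point of $\Omega$ with $|z-a|\le\delta$ is then at least an absolute constant $\beta\in(0,1)$. At such points $s\ge\beta L-8cL$. Choosing $c=\beta/16$, we obtain
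\[
r(\beta L/2)\ge\min\big(r_0,\ r(L)+cL/g(L)\big).
\]
Fix $L_0$ and put $L_j=(2/\beta)^jL_0$. By (O) and the monotonicity of $g$, we have $\sum L_j/g(L_j)=\infty$. Iterating the last inequality downwards from a large $j$, we get $r(L_0)=r_0$. Since $L_0$ is arbitrary, $W=0$ on $\Delta_{r_0}$.

\smallskip
It remains to exclude the case $Z_0=\{0\}$. In this case $0$ has arbitrarily small neighborhoods in $Z$ which are both open and closed. So there is an open set $U\Subset\Delta_R$ containing $0$ with $W\ne0$ on $\partial U$. Define $\rho_j>0$ by
\[
\rho_j^2=\operatorname{area}\{z\in U:s(z)\ge j\}.
\]

\step2{There is $c>0$ such that for all large integers $j$}
\begin{equation}\label{rho}
\rho_{j-1}-\rho_j\ge c\min\big(\rho_j,\ 1/g(j)\big).
\end{equation}
Take $\chi\in\calc_c^\infty(U)$ equal to $1$ near $Z\cap U$. Put
\[
S_j=\{z\in U:j-1<s<j\},\qquad\chi_j=\min(1,(j-s)_+).
\]
For large $j$ we have $\chi=1$ on $S_j$, and $\chi_j=1$ at all points of $U$ where $\chi\ne1$. The form $\lambda=d\arg W$ is closed in $U\setminus Z$, and $\chi\chi_j$ is Lipschitz with compact support there. Hence $\int d(\chi\chi_j)\wedge\lambda=0$, that is,
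\[
\int_{S_j}(-ds)\wedge\lambda=-\int_Ud\chi\wedge\lambda .
\]
The right-hand side does not depend on $j$.

Put $a=\partial W/W$ and $b=\dbar W/W$. Then $|ds|=|a+\bar b|$. The density of $(-ds)\wedge\lambda$ is the Jacobian of $\ln W$, namely
\[
|a|^2-|b|^2\ge|ds|^2-2|b||ds|\ge\tfrac12|ds|^2-2|b|^2 .
\]
Therefore $\int_{S_j}|ds|^2\le C+4g(j)^2|S_j|$, where $|S_j|$ is the area. Apply the Sobolev inequality $\|f\|_{L^2}\le C\|df\|_{L^1}$ to $f=1-\chi_j$, which has compact support in $U$. This gives
\[
\rho_j^2\le C\Big(\int_{S_j}|ds|\Big)^2\le C|S_j|\big(1+g(j)^2|S_j|\big).
\]
Thus $\rho_{j-1}^2-\rho_j^2\ge|S_j|\ge c\rho_j\min(\rho_j,1/g(j))$. This implies \eqref{rho} with a smaller $c$.

\step3{Inequality \eqref{rho} contradicts flatness.}
Let $I$ be the set of large $j$ with $\rho_j\le1/g(j)$. For $j\in I$ we have $\rho_j\le\rho_{j-1}/(1+c)$. On the other hand, flatness gives $\rho_j\ge e^{-o(j)}$. Hence $I$ has density zero. So the $i$-th positive integer outside $I$ is at most $2i$ for large $i$. By \eqref{rho}, $\sum_{j\notin I}1/g(j)<\infty$. Since $g$ is non-decreasing, $\sum_i1/g(2i)<\infty$. This contradicts (O).
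\end{proof}

\subsection{The normal component of the difference}
We measure the difference of two curves in a $J$-complex frame which is smoothed at the scale of the difference itself.

\begin{lem}\label{normal}
Let $J\in\calc^\omega$, where $\omega$ satisfies {\rm(H)}, and let $u_1,u_2$ be $J$-holomorphic germs with the same $\mu$ and $v_0$. There are $c,C>0$ and continuous germs $\zeta(z)=z+o(|z|)$ and $W:(\cc,0)\to(\cc^{n-1},0)$, of class $\calc^1$ outside the origin, such that
\begin{gather}
|z|^{\mu-1}|\dbar\zeta|+|\dbar W|\le C\omega(|W|),\label{n1}\\
C^{-1}|u_2(z)-u_1(\zeta(z))|\le|W(z)|\le C\min_{|z'-z|\le c|z|}|u_2(z)-u_1(z')|.\label{n2}
\end{gather}
\end{lem}

\begin{proof}
After a complex linear change of coordinates $v_0=e_1$. Identify $\cc^{n-1}$ with $\{0\}\times\cc^{n-1}$.

\step1{The frame.}
For $b\in\cc^{n-1}$ put $E(p)b=\frac12(b-J(p)(ib))$. Then $E(p)(ib)=J(p)E(p)b$, $E(0)b=b$ and $E\in\calc^\omega$. Let $E_\eps$ be the convolution of $E$ with a smooth mollifier of scale $\eps$. It satisfies
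\[
|E_\eps-E|\le C\omega(\eps),\qquad|d_pE_\eps|+|\partial_\eps E_\eps|\le C\omega(\eps)/\eps .
\]
Define $N(p,b)=E_{|b|}(p)b$ and $N(p,0)=0$. These bounds show that $N$ is of class $\calc^1$ near $(0,0)$, and that
\begin{equation}\label{N}
|d_pN(p,b)|+|d_bN(p,b)-E(p)|\le C\omega(|b|).
\end{equation}

\step2{Construction of $\zeta$ and $W$.}
For $z\ne0$ consider the map
\[
\Theta_z(a,b)=u_1\Big(z+\frac a{\mu z^{\mu-1}}\Big)+N(u_2(z),b)
\]
on the ball $|(a,b)|\le c\mu|z|^\mu$ in $\cc\times\cc^{n-1}$. By \eqref{du} and \eqref{N}, $|d\Theta_z-\id|\le\frac12$ on this ball if $c$ and $|z|$ are small. So $\Theta_z$ is injective, its inverse is $2$-Lipschitz, and its image contains the ball of radius $\frac12c\mu|z|^\mu$ about $u_1(z)$.

Since $u_2-u_1=o(|z|^\mu)$, the equation $\Theta_z(a,b)=u_2(z)$ has a unique solution $(a(z),W(z))$, and this solution is $o(|z|^\mu)$. It is $\calc^1$ in $z\ne0$ by the implicit function theorem. With $\zeta=z+a/(\mu z^{\mu-1})$ we have
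\begin{equation}\label{decomp}
u_2(z)=u_1(\zeta(z))+N(u_2(z),W(z)).
\end{equation}
This gives the left inequality in \eqref{n2}. The right one follows from the Lipschitz bound for $\Theta_z^{-1}$, because $u_1(z')=\Theta_z(a',0)$ for some $a'$.

\step3{The differential inequality.}
Differentiating \eqref{decomp}, we get
\[
(\id-d_pN)\,du_2=du_1(\zeta)\,d\zeta+d_bN\,dW .
\]
Since $|d\Theta_z-\id|\le\frac12$, it follows that $|z|^{\mu-1}|d\zeta|+|dW|\le C$.

Put $J_2=J(u_2(z))$, and let $\Lambda$ be the $(\Jst,J_2)$-linear part of $du_1(\zeta)$. The map $du_1(\zeta)$ is complex linear for $J(u_1(\zeta))$, and $|J(u_1(\zeta))-J_2|\le C\omega(|W|)$. Hence $|du_1(\zeta)-\Lambda|\le C|z|^{\mu-1}\omega(|W|)$. Together with \eqref{N} this gives
\[
du_2=\Lambda\,d\zeta+E(u_2)\,dW+O(\omega(|W|)).
\]
The maps $du_2$, $\Lambda$ and $E(u_2)$ are all $(\Jst,J_2)$-linear. Taking antilinear parts, we find
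\[
\Lambda\,\dbar\zeta+E(u_2)\,\dbar W=O(\omega(|W|)).
\]
For small $z$ we have $|\Lambda a+E(u_2)b|\ge C^{-1}(|z|^{\mu-1}|a|+|b|)$ by \eqref{du}. This proves \eqref{n1}.
\end{proof}

\subsection{Proof of part (a) of the Comparison Theorem}
An admissible modulus satisfies (H), by definition or by Proposition \ref{moduli}. So Lemmas \ref{expand}, \ref{diff} and \ref{normal} apply.

We construct polynomials $\psi_j=z+O(z^2)$, starting from $\psi_0=z$. If $u_2-u_1\circ\psi_j$ is not flat, then by Lemma \ref{expand} it equals $z^{\nu_j}w_j$ with $\nu_j>\mu$ and $w_j(0)\ne0$. Write $w_j(0)=av_0+b$ with $b\perp v_0$, and put
\[
\psi_{j+1}(z)=\psi_j(z)+\frac a\mu\,z^{\nu_j-\mu+1}.
\]
By \eqref{incr}, $u_2-u_1\circ\psi_{j+1}=bz^{\nu_j}+o(|z|^{\nu_j})$. If $b\ne0$, Lemma \ref{expand} gives (ii) with $\psi=\psi_{j+1}$, and also \eqref{logest} for regular $\omega$. If $b=0$, the new difference is flat or has order $\nu_{j+1}>\nu_j$, and we continue.

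Suppose that (ii) is never reached. Then for every $N$ there is $j$ with $u_2-u_1\circ\psi_j=O(|z|^N)$. By \eqref{n2}, $W$ is flat, and by \eqref{n1} it satisfies \eqref{ineq}. Therefore $W\equiv0$ near zero, by Lemma \ref{scalar} if $n=2$ and by Lemma \ref{vector} if $n\ge3$. Now \eqref{n1} shows that $\zeta$ is holomorphic, and \eqref{n2} gives $u_2=u_1\circ\zeta$. This is (i). \qed

\subsection{Proof of part (b) of the Comparison Theorem}
Put $\gamma(z)=\eta\psi^{-1}(z)$ and denote its iterates by $\gamma^j$. In case (i) we have $u_1\circ\gamma=u_1$. In case (ii),
\begin{equation}\label{gamma}
u_1(\gamma(z))=u_1(z)+w(0)z^\nu+O(|z|^{\nu+\alpha}).
\end{equation}
If $\gamma^d(z)=z+az^m+\cdots$ with $a\ne0$, then by \eqref{incr}
\[
u_1(\gamma^d(z))-u_1(z)=(a\mu v_0+o(1))z^{\mu+m-1}.
\]
In case (i) this is impossible, so $\gamma^d(z)\equiv z$. In case (ii), iteration of \eqref{gamma} gives
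\[
u_1(\gamma^d(z))-u_1(z)=\Big(\sum_{j=0}^{d-1}\eta^{j\nu}\Big)w(0)z^\nu+o(|z|^\nu).
\]
Since $0\ne w(0)\perp v_0$, we conclude that $\gamma^d(z)=z+O(z^{\nu-\mu+2})$ and that the sum vanishes. The latter means that $d$ does not divide $\nu$.

Let $\chi=\frac1d\sum_{j=0}^{d-1}\eta^{-j}\gamma^j=z+O(z^2)$ and $\phi=\chi^{-1}$. Then
\[
\chi(\gamma(z))=\eta\chi(z)+\frac\eta d\big(\gamma^d(z)-z\big).
\]
In case (i) it follows that $\gamma(\phi(z))=\phi(\eta z)$, as required. In case (ii) it follows that $\gamma(\phi(z))=\phi(\eta z)+O(z^{\nu-\mu+2})$. Hence $u_1(\phi(\eta z))=u_1(\gamma(\phi(z)))+O(|z|^{\nu+1})$ by \eqref{incr}, and \eqref{gamma} completes the proof. \qed

\section{Normal Form, Primitivity and Positivity of Intersections}

In this section $J$ is admissible. For the classical facts about holomorphic curve germs used below, see \cite{GLS}.

\subsection{Proof of the normal form}
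Choose complex linear coordinates $(x,y)\in\cc\times\cc^{n-1}$ in which the tangent vectors of all $u_i$ have non-zero $x$-component. By Lemma \ref{diff}, the $x$-component of $u_i$ equals $\xi_i^{\mu_i}$, where $\xi_i$ is a $\calc^1$-diffeomorphism germ and $d\xi_i(0)$ is complex linear. Thus
\[
u_i\circ\xi_i^{-1}(\xi)=(\xi^{\mu_i},f_i(\xi)).
\]
Put $m=\prod\mu_i$. Let $\calf$ be the finite set of germs $f(\xi)=f_i((\eta\xi)^{m/\mu_i})$, where $1\le i\le l$ and $\eta^m=1$. Each $f\in\calf$ satisfies
\begin{equation}\label{sheet}
f=c_f\xi^m+o(|\xi|^m),\qquad df=d(c_f\xi^m)+o(|\xi|^{m-1})
\end{equation}
for some $c_f\in\cc^{n-1}$.

\step1{For different $f,h\in\calf$ one has $f-h=c\,\xi^\nu+o(|\xi|^\nu)$ with $c\ne0$ and an integer $\nu\ge m$.}
This is clear if $c_f\ne c_h$. Otherwise, after the shear $(x,y)\mapsto(x,y-c_fx)$, we may assume that $c_f=c_h=0$. For a suitable constant $a$, the $J$-holomorphic map $U_f(z)=u_i(az^{m/\mu_i})$ has the form $(\Xi_f^m,f\circ\Xi_f)$, where $\Xi_f(z)=z+o(|z|)$ is a $\calc^1$-diffeomorphism germ. Define $U_h$ and $\Xi_h$ in the same way. By the Comparison Theorem, $U_f=U_h\circ\psi+z^\nu w$, where either $w\equiv0$ or $w(0)=(0,c)\ne0$.

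Write $w=(w_x,w_y)$, $\xi=\Xi_f(z)$ and $\xi'=\Xi_h(\psi(z))$. Then $\xi'/\xi\to1$ and $\xi^m-\xi'^m=z^\nu w_x$. So $|\xi-\xi'|\le C|z|^{\nu-m+1}|w|$, and by \eqref{sheet}
\[
f(\xi)-h(\xi)=z^\nu w_y(z)+h(\xi')-h(\xi)=z^\nu w_y(z)+o(|z|^\nu|w(z)|).
\]
Since $f\ne h$, the case $w\equiv0$ is excluded, and the assertion follows.

\step2{There are polynomial maps $P_f$, $f\in\calf$, such that $R_f=P_f-f$ satisfies}
\begin{equation}\label{poly}
R_f=o(|\xi|^m),\qquad R_f-R_h=o(|f-h|)\quad(f\ne h),
\end{equation}
\textit{and $P_{f_\eta}(\xi)=P_f(\eta\xi)$ for $\eta^m=1$, where $f_\eta(\xi)=f(\eta\xi)$.}

We treat the germs one at a time. For the first one take $P_f=c_f\xi^m$. Given a new germ $f$, choose among the earlier ones a germ $h$ for which the exponent $\nu$ of Step 1 is maximal, and put $P_f=P_h+c\,\xi^\nu$. Then $R_f-R_h=o(|f-h|)$. For any other earlier germ $h'$, maximality gives $|f-h|+|h-h'|\le C|f-h'|$. Thus \eqref{poly} is preserved.

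Finally, replace $P_f(\xi)$ by $\frac1m\sum_{\eta^m=1}P_{f_\eta}(\eta^{-1}\xi)$. This keeps \eqref{poly} and gives the required symmetry.

\step3{Construction of $H$.}
We interpolate with inverse distance weights. For small $x=\xi^m\ne0$ put $d_f=|y-f(\xi)|$ and
\[
\lambda_f=\frac{d_f^{-2}}{\sum_{h\in\calf}d_h^{-2}},\qquad H(x,y)=\Big(x,\ y+\sum_{f\in\calf}\lambda_fR_f(\xi)\Big).
\]
Put also $H(0,y)=(0,y)$. By the symmetry in Step 2, $H$ does not depend on the choice of the root $\xi$. By Step 1 the points $f(\xi)$ are pairwise different. So the $\lambda_f$ extend as $\calc^1$-functions across the sets $d_h=0$, and $H$ is $\calc^1$ for $x\ne0$.

Regard $f$ and $R_f$ locally as functions of $x$. By \eqref{sheet} and \eqref{poly}, $df=O(1)$ and $dR_f=o(1)$ as $x\to0$. At a given point let $d_h$ be the smallest of the distances. For $f\ne h$ we have
\[
|d\lambda_f|\le Cd_h/d_f^2\le C/d_f\le2C/|f-h| .
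\]
Since $\sum\lambda_f=1$, it follows from \eqref{poly} that
\[
d\Big(\sum_f\lambda_fR_f\Big)=\sum_f\lambda_f\,dR_f+\sum_{f\ne h}(R_f-R_h)\,d\lambda_f=o(1)
\]
as $x\to0$, uniformly in $y$. Also $H(x,y)-(x,y)=o(|x|)$. Hence $H$ is $\calc^1$ and $dH(0)=\id$.

By construction $H(\xi^m,f(\xi))=(\xi^m,P_f(\xi))$. For $f(\xi)=f_i(\xi^{m/\mu_i})$ the symmetry shows that $P_f(\xi)=P_i(\xi^{m/\mu_i})$ with a polynomial map $P_i$. Thus $H\circ u_i\circ\xi_i^{-1}(\xi)=(\xi^{\mu_i},P_i(\xi))$. This proves Theorem D(i). \qed

\subsection{Proof of Theorems A and B}
Two irreducible holomorphic curve germs either coincide or meet only at the origin. In $\cc^2$, in the second case, the intersection index of their parameterizations is at least the product of the multiplicities, with equality exactly when the tangent lines differ. The maps $H$ and $\xi_i$ preserve orientations, multiplicities and tangent lines. So Theorem D(i) transfers these facts to $J$-holomorphic germs. This proves Theorem B. We turn to Theorem A.

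\step1{Near each $a\in S$ there is a holomorphic coordinate $z$, centered at $a$, in which $u(z)=u_a(z^d)$ with $u_a$ injective and $J$-holomorphic.}
Let $(\xi^\mu,P(\xi))$ be the normal form of $u$ at $a$, and let $d$ be the greatest common divisor of the exponents occurring in it. Near zero this map is an injective function of $\xi^d$. The rotation of $\xi$ by $2\pi/d$ defines a $\calc^1$-diffeomorphism $\gamma$ of order $d$ near $a$ with $u\circ\gamma=u$. Outside $a$ the map $u$ is a $J$-holomorphic immersion, so $\gamma$ is holomorphic. Choose a coordinate $z$ in which $\gamma$ is a rotation. Then $u(z)=u_a(z^d)$, where $u_a$ is injective, and $J$-holomorphic outside zero. Since $d$ divides $\mu$, formula \eqref{du} shows that $u_a$ is $\calc^1$ at zero as well.

\step2{Construction of $\tilde S$.}
Let $C_a$ be the germ at $u(a)$ of the image of $u_a$. If $C_a=C_b$, then $u_b^{-1}\circ u_a$ is a homeomorphism germ. It is holomorphic outside zero, where both maps are $J$-holomorphic immersions, and hence it is biholomorphic.

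Let $\tilde S=\{C_a:a\in S\}$, $\pi(a)=C_a$ and $\tilde u(C_a)=u(a)$. As a chart at $C_a$, assign to each small $x\in\cc$ the germ of the image of $u_a$ at $u_a(x)$. We have just seen that the transition maps are holomorphic. In these charts $\pi(z)=z^d$ and $\tilde u=u_a$.

Two different germs through the same point meet only at that point. So $\tilde S$ is Hausdorff, and the pairs of different points of $\tilde S$ with the same image form a discrete set. The surface $\tilde S=\pi(S)$ is connected and second countable, so this set is countable. Hence $\tilde u$ is primitive. \qed

\subsection{Proof of the Genus Formula}
Let $u:S\to X$ be the parameterization of $M$ by the disjoint union of the given surfaces. By primitivity and Step 1 above, $u$ is locally injective. By Lemma \ref{diff} and Theorem B, it has finitely many critical and multiple points.

In the chart $H$ at a singular point $p$, the branches of $M$ have holomorphic parameterizations. These admit arbitrarily small holomorphic deformations to immersions whose only multiple points are $\delta_p$ nodes, where $\delta_p$ is the $\delta$-invariant. Cut these deformations off in annuli on which $u$ is an embedding. We obtain a $\calc^1$-immersion $u'$, homotopic to $u$, with exactly $\delta(M)$ double points, all transverse and positive. If $e$ is the Euler number of its normal bundle, then $[M]^2=e+2\delta(M)$.

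The structure $H_*J$ is continuous and equals $\Jst$ at the origin. So if the charts and the deformations are small, the $J$-antilinear part of $du'$ is everywhere much smaller than its $J$-linear part. Thus $du'$ is homotopic, through injective bundle maps, to a complex linear one. This gives $c_1(X,J)[M]=\sum(2-2g_j)+e$. Eliminating $e$, we obtain Theorem D(ii). \qed

\section{Examples and an Open Question}

In this section we prove Theorem C. We use triangular structures, of the kind considered in \cite{IPR}.

\begin{lem}\label{realize}
Let $W$ be a $\calc^1$-map of a closed disc into $\cc^{n-1}$ such that $\dbar W\in\calc^\omega$ and $|\dbar W|\le C\omega(|W|)$. Then there is $J\in\calc^\omega$ on $\cc^n$, standard along $\cc\times\{0\}$, for which $u_1(z)=(z,0)$ and $u_2(z)=(z,W(z))$ are $J$-holomorphic.
\end{lem}

\begin{proof}
On the union of the two graphs define $F(z,0)=0$ and $F(z,W(z))=\dbar W(z)$. The distance from $(z,W(z))$ to the first graph is $|W(z)|$. So the hypotheses imply that $F$ is well defined and has modulus $C\omega$. Extend each real component of $F$ to $\cc^n$ by McShane's formula $\inf_q(F(q)+C\omega(|p-q|))$, which preserves the modulus. Put
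\[
J(p)(a,b)=(ia,\ ib-2i\bar aF(p)),\qquad(a,b)\in\cc\times\cc^{n-1}.
\]
Then $J^2=-\id$, and for a graph $(z,f(z))$ equation \eqref{CR} reads $\dbar f=F(z,f)$.
\end{proof}

For these discs the $\cc^{n-1}$-component of $u_2-u_1\circ\psi$ is $W$, whatever $\psi$ is. Suppose that $W=O(|z|^{1+\alpha})$. Then part (a) of the Comparison Theorem would imply that either $W\equiv0$ near zero, or $z^{-\nu}W$ has a finite non-zero limit at zero for some $\nu$. We shall violate this alternative.

\begin{exmp}\label{ex1}
\textit{Suppose that {\rm(H)} fails.} There are an integer $\nu\ge3$ and radii $r_j$, with $r_{j+1}<r_j/2$, such that $\omega(r_j^\nu)\ge r_j^{\nu-1}$. Take a non-zero function $\kappa\in\calc_c^\infty((1,2))$ with $0\le\kappa\le1$, and put
\[
W(z)=z^\nu\Big(1+\sum_j\kappa(|z|/r_j)\Big).
\]
Then $W\in\calc^2$. On the annulus $r_j\le|z|\le2r_j$ we have $|\dbar W|\le Cr_j^{\nu-1}\le C\omega(|W|)$, and outside these annuli $\dbar W=0$. The quotient $z^{-\nu}W$ stays between $1$ and $2$ and has no limit. Adding zero components to $W$, we see that (a) fails in every dimension $n\ge2$.
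\end{exmp}

\begin{exmp}\label{ex2}
\textit{Suppose that {\rm(O)} fails.} Define $y(r)$ by $\int_0^{y(r)}dt/\omega(t)=r$ for $r\ge0$. Then $y$ is convex and $\calc^1$, with $y(0)=y'(0)=0$ and $y'=\omega(y)\in\calc^\omega$. Put $W(z)=y(|z|)\,\bar z/|z|$. This is a $\calc^1$-function, and for $r=|z|$
\[
2\dbar W=y'(r)+\frac{y(r)}r=y'(r)+\int_0^1y'(\tau r)\,d\tau .
\]
Hence $\dbar W\in\calc^\omega$ and $|\dbar W|\le y'(r)=\omega(|W|)$. The origin is an isolated zero of $W$ of degree $-1$. So the two discs of Lemma \ref{realize} meet in $\cc^2$ with index $-1$. If (H) holds, then $|W|\le r\omega(r)=O(r^{1+\alpha})$ near zero, and (a) fails.
\end{exmp}

\begin{exmp}\label{ex3}
\textit{Suppose that {\rm(H)} holds and {\rm(K)} fails.} Let $y$ be a solution violating (K), and put $\sigma(t)=y(2t)$. On some interval $[t_0,T)$, $T\le\infty$, the functions $\sigma$ and $\sigma'$ are positive and tend to infinity as $t\to T$. Moreover,
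\begin{equation}\label{sigma}
\sigma''=4e^{-2t}V^2,\qquad V(t):=e^{-t}g(\sigma(t)).
\end{equation}
We shall construct a smooth $\cc^2$-valued solution of \eqref{ineq} on $|z|\le e^{-t_0}$. Its zero set will be $\{|z|\le e^{-T}\}$, and all its derivatives will vanish there. For $T=\infty$ this set is the origin.

\step1{The annuli.}
The function $e^tV$ is non-decreasing. If $T<\infty$, it tends to infinity, since $\sigma'$ is unbounded. So we can choose successively $t_{j+1}=t_j+\ell_j<T$ with
\[
\ell_j\max(1,V(t_{j+1}))=1 .
\]
Then $t_j\to T$, $\ell_j\le1$ and $\ell_{j+1}\le e\ell_j$. Put $m_j=\lfloor V(t_{j+1})\rfloor$ and $M_j=1+\sum_{i<j}m_i$. Note that
\begin{equation}\label{lm}
\ell_jm_j\le1\le\ell_j(1+m_j)\le\ell_jM_{j+1}.
\end{equation}
On $[t_j,t_{j+1}]$ we have $V\le eV(t_{j+1})$. By \eqref{sigma}, the increment of $\sigma'$ on this interval is at most $Cm_j$ if $m_j\ge1$, and at most $C\int_{t_j}^{t_{j+1}}e^{-2t}dt$ if $m_j=0$. Hence $\sigma'(t_j)\le CM_j$. Using \eqref{lm}, we find a positive integer $A$ such that for all $j$
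\begin{equation}\label{ahead}
\sigma(t_{j+2})-\sigma(t_{j+1})\le C\ell_{j+1}(M_{j+1}+m_{j+1})\le A\ell_jM_{j+1}.
\end{equation}

\step2{The map.}
Put $k_j=AM_j$, $s_0=\sigma(t_1)$ and $s_{j+1}=s_j+k_{j+1}\ell_j$. By \eqref{ahead} and \eqref{lm},
\[
s_j\ge\sigma(t_{j+1}),\qquad s_j\ge j .
\]
Consider the monomials $h_j(z)=e^{-s_j}(e^{t_j}z)^{k_j}$, and write $|z|=e^{-t}$. On the annulus $t_j\le t\le t_{j+1}$ we have $|h_{j+1}/h_j|=e^{-Am_j(t-t_j)}$. Therefore
\[
e^{-A}|h_j|\le|h_{j+1}|\le|h_j|\le e^{-s_j}
\]
there. If $m_j=0$, then $h_{j+1}=h_j$.

Choose vectors $b_j$ from the standard basis of $\cc^2$ so that $b_{j+1}=b_j$ exactly when $m_j=0$. Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[\frac23,\infty)$. On the $j$-th annulus put $W=h_jb_j$ if $m_j=0$, and
\[
W=\chi(\tau)\,h_jb_j+\chi(1-\tau)\,h_{j+1}b_{j+1},\qquad\tau=\frac{t-t_j}{\ell_j},
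\]
if $m_j\ge1$. These formulas agree near the common boundary circles. In the second one the two terms are orthogonal, and at least one cut-off factor equals $1$. So in both cases $e^{-A}|h_j|\le|W|\le2|h_j|$.

\step3{The estimates.}
If $m_j=0$, then $\dbar W=0$ on the $j$-th annulus. Otherwise $1/\ell_j=V(t_{j+1})$, and
\[
|\dbar W|\le Ce^tV(t_{j+1})|h_j|\le Cg(s_j)|h_j|\le C\omega(|h_j|)\le C'\omega(|W|).
\]
Since $1/\ell_j\le k_{j+1}$, the derivatives of $W$ of order $N$ on the $j$-th annulus are bounded by $C_N(e^{t_{j+1}}k_{j+1})^Ne^{-s_j}$. Here $t_{j+1}=o(s_j)$, because $\sigma$ and $\sigma'$ tend to infinity. Also $k_{j+1}\le C(j+1)g(s_j)=e^{o(s_j)}$ by (H). So all derivatives of $W$ tend to zero as $|z|\to e^{-T}$, and the extension of $W$ by zero is smooth.

At any point with $|z|=e^{-T}$ the map $W$ vanishes to infinite order, but its germ is not zero. Moving this point to the origin and applying Lemma \ref{realize}, we see that (a) fails in every dimension $n\ge3$.
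\end{exmp}

\begin{proof}[Proof of Theorem C]
If (H) fails, use Example \ref{ex1}. If (H) holds, use Example \ref{ex2} for $n=2$ and Example \ref{ex3} for $n\ge3$. The assertion about the index $-1$ is contained in Example \ref{ex2}, which does not need (H) for it.

Finally, suppose that (K$'$) fails. Replace $\omega$ by its minimum with a modulus equal to $t\ln\frac1t$ near zero. The new modulus satisfies (H) and still violates (K$'$). By Proposition \ref{moduli} we can take $T<\infty$ in Example \ref{ex3}. The two graphs then coincide exactly over the disc $|z|\le e^{-T}$.
\end{proof}

Theorem C shows that admissibility is necessary for the Comparison Theorem. For Theorem B it shows only that (O) is necessary. There are irregular Osgood moduli which violate (H), and for them our results leave the following open.

\begin{quest}
Let $J\in\calc^\omega$ in $\cc^2$, where $\omega$ satisfies (O) and $\omega(t)=O(t^\beta)$ for some $\beta>0$. Are the intersections of distinct $J$-holomorphic curves always isolated and positive?
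\end{quest}

\begin{thebibliography}{GLS}

\bibitem[Ah]{Ah} \textsc{Ahlfors L.} \textsl{Conformal Invariants: Topics in Geometric Function Theory.} McGraw-Hill (1973).

\bibitem[AN]{AN} \textsc{Agmon S., Nirenberg L.} \textsl{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space.} Comm. Pure Appl. Math. \textbf{20} (1967), 207--229.

\bibitem[GLS]{GLS} \textsc{Greuel G.-M., Lossen C., Shustin E.} \textsl{Introduction to Singularities and Deformations.} Springer (2007).

\bibitem[IPR]{IPR} \textsc{Ivashkovich S., Pinchuk S., Rosay J.-P.} \textsl{Upper semi-continuity of the Royden--Kobayashi pseudo-norm, a counterexample for H\"olderian almost complex structures.} arXiv:math/0402331.

\bibitem[IS]{IS} \textsc{Ivashkovich S., Shevchishin V.} \textsl{Local properties of $J$-complex curves in Lipschitz-continuous structures.} Math. Z. \textbf{268} (2011), 1159--1210; arXiv:0707.0771.

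\bibitem[Je]{Je} \textsc{Jeznach C.} \textsl{Elliptic unique continuation below the Lipschitz threshold.} arXiv:2507.23614.

\bibitem[KO]{KO} \textsc{Kangasniemi I., Onninen J.} \textsl{A single-point Reshetnyak's theorem.} arXiv:2202.06917.

\bibitem[Ma]{Ma} \textsc{Mandache N.} \textsl{On a counterexample concerning unique continuation for elliptic equations in divergence form.} Math. Phys. Anal. Geom. \textbf{1} (1998), 273--292.

\bibitem[Mo]{Mo} \textsc{Morrey C.} \textsl{Multiple Integrals in the Calculus of Variations.} Springer (1966).

\bibitem[MW]{MW} \textsc{Micallef M., White B.} \textsl{The structure of branch points in minimal surfaces and in pseudoholomorphic curves.} Ann. of Math. \textbf{141} (1995), 35--85.

\bibitem[PZ]{PZ} \textsc{Pan Y., Zhang Y.} \textsl{Unique continuation for $\bar\partial$ with square-integrable potentials.} New York J. Math. \textbf{29} (2023), 402--416.

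\bibitem[Ro]{Ro} \textsc{Rosay J.-P.} \textsl{Uniqueness in rough almost complex structures, and differential inequalities.} Ann. Inst. Fourier \textbf{60} (2010), 2261--2273; arXiv:0911.0668.

\bibitem[Sk]{Sk} \textsc{Sikorav J.-C.} \textsl{Singularities of $J$-holomorphic curves.} Math. Z. \textbf{226} (1997), 359--373.

\end{thebibliography}

\end{document}
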